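\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\gf}{\mathfrak{g}}
\newcommand{\gb}{\overline{\gf}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\se}{\diamondsuit}
\newcommand{\nn}{\varnothing}
\newcommand{\ve}{\varepsilon}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfe}{\mathsf{e}}
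\newcommand{\sfh}{\mathsf{h}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\muh}{\widehat{\mu}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{The $X=M=K$ identity in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $X=M=K$ theorem expresses the one-dimensional sums of a nonexceptional
affine algebra through those of type $A$, provided that the rank is large and
no tensor factor belongs to a spin node. We remove both hypotheses. Without
spin factors, the one-dimensional sums in any rank are obtained from the $K$
formula by the classical modification rule. Spin factors are accounted for by
a pairing with an explicit sum of Hall-Littlewood functions. We also find the
exact rank from which the unmodified identity holds, and realize finite rank
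one-dimensional sums as parabolic Lusztig $q$-analogues. The proof includes the
identity $M=N$ for all nonexceptional types, among them $A_{2n}^{(2)}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{$X=M=K$ conjecture}
Let $\gf$ be a nonexceptional affine algebra and $\gb$ the simple Lie algebra of
rank $n$ obtained by deleting the zero node. A tensor product $B$ of
Kirillov-Reshetikhin (KR) crystals $B^{r,s}$ is graded by coenergy, which we
normalize as in \cite{Sh05}. Its graded character has the form
\[
\ch B=\sum_\la \Xb_{B,\la}(q)\,\chi_\la,
\]
where the $\chi_\la$ are the irreducible characters of $\gb$. The coefficients
are the \textbf{one-dimensional sums}. The papers \cite{HKOTT,HKOTY} conjectured
that they are given by a \textbf{fermionic formula} $\Mb_{B,\la}(q)$. This
equality $X=M$ is now a theorem in all nonexceptional types
\cite{KSS02,Naoi12,OSS18}.

Shimozono and Zabrocki \cite{SZ06} observed that outside type $A$ the large rank
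limit of $M$ depends only on a partition $\se\in\{(1),(2),(1,1)\}$ attached to
$\gf$. They conjectured a formula $K$ for this limit in terms of type $A$.
For products of crystals $B^{1,s}$, the equality $X=K$ was proved by Shimozono
\cite{Sh05} for $\se=(1),(2)$ and by Lecouvey and Shimozono \cite{LS07} for
$\se=(1,1)$. For arbitrary nonspin factors, Lecouvey, Okado and Shimozono
\cite{LOS12} proved $X=K$, and Okado and Sakamoto \cite{OS11} proved $M=K$.
All of these results require the rank to be large.

In finite rank the closest work is that of Gerber, Ion, Lecouvey and Lenart
\cite{GILL26}. They use Koornwinder polynomials to identify the one-dimensional
sums of products of columns $B^{r,1}$ with Lusztig $q$-analogues, in all
nonexceptional types except $B_n^{(1)}$ and $D_n^{(1)}$. Related large rank
results are in \cite{CKL24}. Here we prove a $K$ formula for every tensor
product of KR crystals, in every nonexceptional type and every rank.

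\subsection{The $K$ formula}
Let $R=(R_1,R_2,\dotsc)$ be a finite list of rectangular partitions, where $R_i$
has $r_i$ rows and $s_i$ columns. Put $|R|=\sum_i r_is_i$ and $h(R)=\sum_i r_i$.
Write $\Xb^A_{R,\tau}(q)$ for the stable type $A$ one-dimensional sum of
$\bigotimes_i B^{r_i,s_i}$. For $\se=(1),(2),(1,1)$, let $\Par^\se$ be
respectively the set of all partitions, of those with even rows, and of those
with even columns. For any partition $\la$ set
\begin{equation}\label{eq:K}
\Kb^\se_{R,\la}(q)=q^{(|R|-|\la|)/2}\sum_\tau \Xb^A_{R,\tau}(q)
\sum_{\mu\in\Par^\se}c^\tau_{\la\mu},
\end{equation}
where $c^\tau_{\la\mu}$ is the Littlewood-Richardson coefficient. This is the
polynomial of \cite{Sh05} at $t=q^{1/2}$.

\subsection{Finite rank}
Let $\gf$ be one of the algebras in Figure \ref{fig:types}, of any rank. Put
$m=n$, except that $m=n-1$ in type $D_n^{(1)}$. The nodes $a\ge m$ are the
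\textbf{spin nodes}. To a rectangle with $r<m$ rows and $s$ columns attach the
crystal $B^{r,s}$. To the rectangle $(s^m)$ attach the crystal shown in Figure
\ref{fig:types}, omitting a factor $B^{n,0}$. If all $r_i\le m$, let $B^R$ be the
tensor product of the crystals attached to the $R_i$. Every product of nonspin
KR crystals has this form.

\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|}\hline
\gf&\gb&\se&\text{crystal attached to }(s^m)&(\beta_1,\beta_2)\\ \hline\hline
B_n^{(1)}&B_n&(1,1)&B^{n,2s}&(1,0)\\
C_n^{(1)}&C_n&(2)&B^{n,\lceil s/2\rceil}\otimes B^{n,\lfloor s/2\rfloor}&(0,1+q)\\
D_n^{(1)}&D_n&(1,1)&B^{n-1,s}\otimes B^{n,s}&(x_n+x_n^{-1},0)\\
A_{2n-1}^{(2)}&C_n&(1,1)&B^{n,s}&(0,1)\\
D_{n+1}^{(2)}&B_n&(1)&B^{n,s}\otimes B^{n,s}&(1+q^{1/2},0)\\
A_{2n}^{(2)}&C_n&(1)&B^{n,s}&(q^{1/2},1)\\
A_{2n}^{(2)\dagger}&B_n&(2)&B^{n,s}&(1,q)\\ \hline
\end{array}
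\]
\caption{\label{fig:types}The affine families. The last column is used in
section \ref{ss:star}.}
\end{figure}

Let $n^+$ be $n+1$, $n+\frac12$, or $n$ according as $\gb$ is $C_n$, $B_n$, or
$D_n$. For a partition $\pi$ with conjugate $\pi'$ define the increasing sequence
\[
u_j(\pi)=n^++j-1-\pi'_j\qquad(j\ge1).
\]
Write $\pi\to\la$ if $\la$ has at most $n$ parts and the absolute values
$|u_j(\pi)|$ are a rearrangement of the $u_j(\la)$. Let $\ve(\pi)$ be the sign of
this rearrangement, multiplied when $\gb=C_n$ by $-1$ for each negative
$u_j(\pi)$. Our first main result is:

\begin{theorem}\label{th:main}
Let $\gf$ have any rank, let all $r_i\le m$, and let $\la$ be a partition with at
most $n$ parts. Then
\begin{equation}\label{eq:main}
\Xb_{B^R,\la}(q)=\Mb_{B^R,\la}(q)=\sum_{\pi\to\la}\ve(\pi)\,\Kb^\se_{R,\pi}(q).
\end{equation}
In type $D_n^{(1)}$ the weight $(\la_1,\dotsc,\la_{n-1},-\la_n)$ has the same
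one-dimensional sum.
\end{theorem}

\begin{example}
Take $\gf=C_2^{(1)}$, $B^R=(B^{1,1})^{\otimes4}$ and $\la=(1,1)$. Only
$\pi=(1,1)$ and $\pi=(1^4)$ contribute, and
\[
\Xb_{B^R,\la}(q)=(q^2+q^3+2q^4+q^5+q^6)-q^6.
\]
\end{example}

The term $\pi=\la$ in \eqref{eq:main} is the large rank formula. The next theorem
says when it is the whole answer. For $\ell(\la)\le m$, let $\la^+$ be obtained
from $\la$ by extending its first column to length $2n^+-\ell(\la)$.

\begin{theorem}\label{th:range}
Let all $r_i\le m$.
\begin{enumerate}
\item The equality $\Xb_{B^R,\la}=\Kb^\se_{R,\la}$ holds for all $\la$ with at most
$n$ parts if and only if $h(R)\le n^+$.
\item For a single $\la$ with $\ell(\la)\le m$, it holds if no $\tau$ with
$\Xb^A_{R,\tau}\ne0$ contains $\la^+$. For $\se=(1)$ this condition is also
necessary.
\end{enumerate}
\end{theorem}

\subsection{Spin factors}
Let $\sigma=(\sigma^{(a)})_{a\ge m}$ be a tuple of partitions, and let
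$B_\sigma=\bigotimes_{a\ge m}\bigotimes_j B^{a,\sigma^{(a)}_j}$, with leading weight
$\La_\sigma$. Up to the order of the factors, which does not affect $\ch$, every
tensor product of KR crystals has the form $B^R\otimes B_\sigma$.

Write $x_i=e^{\epsilon_i}$, $\bx=x_1+\dots+x_m$ and
$\bx^*=x_1^{-1}+\dots+x_m^{-1}$. Let $V$ be the character of the vector
representation of $\gb$. Define the symmetric function
\[
\KK_R=\sum_\pi\Kb^\se_{R,\pi}(q)\,s^{\gb}_\pi,
\]
where $s^{\gb}_\pi$ is the universal symplectic or orthogonal character. We use
plethystic notation, and $\langle\,,\rangle$ is the Hall scalar product in an
auxiliary alphabet $Z$.

\begin{theorem}\label{th:spin}
In every rank, for all $R$ with $r_i\le m$ and all $\sigma$,
\begin{equation}\label{eq:spin}
\ch(B^R\otimes B_\sigma)=x^{\La_\sigma}\,
\big\langle\,\KK_R[V+Z]\,,\ \Psi_\sigma[\bx^*+(q-1)Z]\,\big\rangle .
\end{equation}
Here $\Psi_\sigma$ is the explicit series \eqref{eq:G}, built from type $A$
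one-dimensional sums. It does not depend on $R$ or on the rank, and
$\Psi_\nn=1$. In particular $\ch B^R=\KK_R[V]$.
\end{theorem}

\subsection{Proof sketch}
The proof takes place on the $M$ side. We write $\ch B$ as a quotient of two sums
over tuples of partitions, one partition for each node of $\gb$. For
simply-laced types and column factors such a quotient appears in work of
Mozgovoy \cite{Moz06}. Fixing the partitions at the spin nodes leaves a sum over
a diagram of type $A$. The same sum is met when a long diagram of type $A$ is cut
at its $m$-th node, and this evaluates it. The remaining sum over the spin nodes
is a Littlewood sum, which produces the coefficients in \eqref{eq:K}. The large
rank theorem is not used.

\subsection{Outline}
Section \ref{sec:sym} reviews the symmetric function identities that we need.
Section \ref{sec:ferm} derives the quotient formula, and section \ref{sec:cut}
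proves Theorems \ref{th:main} and \ref{th:spin}. Section \ref{sec:range} proves
Theorem \ref{th:range}, and section \ref{sec:Lus} treats parabolic Lusztig
$q$-analogues. Section \ref{sec:end} lists what is left open.

\section{Review of symmetric functions}\label{sec:sym}

\subsection{Notation}
We follow \cite{Mac95} and work over $\FF=\mathbb{Q}(q^{1/2})$. A partition is
regarded as the multiset of its parts, and $\cup$ is the union of multisets. Let
$m_j(\eta)$ be the multiplicity of $j$ in $\eta$, and $\odd(\eta)$ the number of odd
parts. Put
\begin{gather*}
(\mu|\eta)=\sum_{i,j}\min(\mu_i,\eta_j)=\sum_i\mu_i'\eta_i',\qquad
Q_j(\eta)=\sum_i\min(j,\eta_i),\\
b_\eta(q)=\prod_j(q;q)_{m_j(\eta)},\qquad
\sfa_\eta=q^{(\eta|\eta)}b_\eta(q^{-1}).
\end{gather*}
Note that $(\eta|\eta)=2n(\eta)+|\eta|$, where $n(\eta)=\sum_i(i-1)\eta_i$.

The elementary, complete and power sum functions are $\sfe_k,\sfh_k,\sfp_k$, and
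$\Omega=\sum_k\sfh_k$. In plethystic brackets $q^{1/2}$ is treated as a variable.
If $\phi^\perp$ is the adjoint of multiplication by $\phi$, then
\begin{equation}\label{eq:adj}
\big\langle f[A+Z],\ \Omega[CZ]\,\phi[Z]\,g[Z]\big\rangle
=\big\langle(\phi^\perp f)[A+C+Z],\ g[Z]\big\rangle .
\end{equation}

\subsection{Universal characters}
Let $\psi=\sfe_2$ if $\gb=C_n$ and $\psi=\sfh_2$ otherwise. The universal
characters are $s^{\gb}_\pi=\Omega[-\psi]^\perp s_\pi$. They specialize by the
\textbf{modification rule} \cite{King71,KT87}:
\begin{equation}\label{eq:mod}
s^{\gb}_\pi[V]=\begin{cases}
\ve(\pi)\,\chi_\la&\text{if }\pi\to\la,\\
0&\text{if there is no such }\la.
\end{cases}
\end{equation}
When $\gb=D_n$ and $\la_n>0$, one must read $\chi_\la$ here as
$\chi_\la+\chi_{(\la_1,\dotsc,\la_{n-1},-\la_n)}$. This form of the rule comes from
the determinants
\[
\det(\sfe_{\pi'_i-i+j}-\sfe_{\pi'_i-i-j})\qquad\text{and}\qquad
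\tfrac12\det(\sfe_{\pi'_i-i+j}+\sfe_{\pi'_i-i-j+2})
\]
for the symplectic and orthogonal characters. Since
$\sfe_k[V]=\sfe_{\dim V-k}[V]$, their $i$-th rows specialize to odd and to even
functions of $u_i(\pi)$ respectively.

By Littlewood's identities, the series
$\Theta=\sum_{\mu\in\Par^\se}q^{|\mu|/2}s_\mu$ equals
$\Omega[q^{1/2}\sfp_1+q\sfe_2]$, $\Omega[q\sfh_2]$, $\Omega[q\sfe_2]$ for
$\se=(1),(2),(1,1)$ respectively. Put
\[
\XX_R=\sum_\tau\Xb^A_{R,\tau}(q)\,s_\tau,\qquad \phi=\Theta\,\Omega[-\psi].
\]
Then \eqref{eq:K} says that
\begin{equation}\label{eq:Kperp}
\sum_\pi\Kb^\se_{R,\pi}\,s_\pi=\Theta^\perp\XX_R,\qquad\text{so that}\qquad
\KK_R=\phi^\perp\XX_R .
\end{equation}

\subsection{Hall-Littlewood functions}
We use three identities for the functions $P_\eta(y;t)$:
\begin{align}
\sum_\eta b_\eta(t)P_\eta(y)P_\eta(z)&=\prod_{i,j}\frac{1-ty_iz_j}{1-y_iz_j},
\label{eq:HL1}\\
\sum_{\eta,\mu}t^{n(\eta)+n(\mu)-(\eta|\mu)}P_\eta(y)P_\mu(z)
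&=\prod_i\frac1{(1-y_i)(1-z_i)}\prod_{i,j}\frac{1-y_iz_j}{1-y_iz_j/t},
\label{eq:HL2}\\
\sum_\eta\vartheta^{\odd(\eta)}P_\eta(y)
&=\prod_i\frac{1+\vartheta y_i}{1-y_i^2}\prod_{i<j}\frac{1-ty_iy_j}{1-y_iy_j}.
\label{eq:HL3}
\end{align}
The first is \cite[III (4.4)]{Mac95}, and the second is due to Warnaar
\cite[Theorem 1.1]{War06}. The third is \cite[III.5, Example 2]{Mac95} when
$\vartheta=0$. The general case follows on multiplying by
$\sum_k\vartheta^k\sfe_k$, because all coefficients in the Pieri rule
\cite[III (3.2)]{Mac95} for adding a vertical strip to a partition with even
rows equal $1$.

The \textbf{modified Hall-Littlewood functions}
\[
H_\eta[Y]=\sfa_\eta\,q^{-n(\eta)}P_\eta\big[Y/(q-1);q^{-1}\big]
\]
form a homogeneous basis of the symmetric functions. Define also
\[
\Gamma_{\beta_1,\beta_2}[Y]=\Omega\Big[\frac{\sfe_2[Y]+\beta_1Y}{q-1}
+\frac{\beta_2\,\sfp_2[Y]}{q^2-1}\Big].
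\]

\begin{lemma}
For every partition $\mu$ and for $\delta\in\{0,1\}$,
\begin{align}
\sum_\eta H_\eta[Y]H_\eta[U]/\sfa_\eta&=\Omega[YU/(q-1)],\label{eq:cauchy}\\
\sum_\eta q^{(\mu|\eta)}H_\eta[Y]/\sfa_\eta&=\Omega[Y/(q-1)]\,H_\mu[1+Y],
\label{eq:transfer}\\
\sum_\eta q^{-((\eta|\eta)+\delta\odd(\eta))/2}\frac{H_\eta[Y]}{b_\eta(q^{-1})}
&=\begin{cases}\Gamma_{q^{1/2},1}[Y]&\text{if }\delta=0,\\
\Gamma_{1,q}[Y]&\text{if }\delta=1.\end{cases}\label{eq:little}
\end{align}
In particular $H_\mu[1]=1$.
\end{lemma}
\begin{proof}
Put $t=q^{-1}$. Substituting $y=Y/(q-1)$ and $z=qU/(q-1)$ in \eqref{eq:HL1} gives
\eqref{eq:cauchy}. Substituting $y=Y/(q-1)$ and $z=U/(q-1)$ in \eqref{eq:HL2} gives
\[
\sum_{\eta,\mu}q^{(\mu|\eta)}\frac{H_\eta[Y]H_\mu[U]}{\sfa_\eta\sfa_\mu}
=\Omega\Big[\frac{Y+(1+Y)U}{q-1}\Big].
\]
Expanding the right side by \eqref{eq:cauchy} yields \eqref{eq:transfer}, and $Y=0$
gives $H_\mu[1]=1$.

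The left side of \eqref{eq:little} is that of \eqref{eq:HL3} at
$y=q^{1/2}Y/(q-1)$ and $\vartheta=q^{-\delta/2}$. The right side of \eqref{eq:HL3} is
$\Omega\big[\sfh_2[y]-t\sfe_2[y]+\vartheta y-\vartheta^2\sfp_2[y]\big]$, and
$\sfh_2[y]-t\sfe_2[y]=\sfh_2[Y]/(q-1)$. Thus we get $\Gamma_{\beta_1,\beta_2}[Y]$ with
$\beta_1=\vartheta q^{1/2}$ and $\beta_2=1+q-\vartheta^2q$.
\end{proof}

\subsection{A twisted product}\label{ss:star}
For symmetric functions $f$ and $g$ define
\[
f\star g=\big\langle f[\bx+Z],\ g[\bx^*+(q-1)Z]\big\rangle .
\]
If $f$ and $g$ are homogeneous, this is a homogeneous Laurent polynomial in
$x_1,\dotsc,x_m$ of degree $\deg f-\deg g$. We may therefore allow $g$ to be a
formal series. Applying \eqref{eq:cauchy} with $Y=\bx^*+(q-1)Z$, and then
\eqref{eq:adj}, we obtain
\begin{equation}\label{eq:gen}
\sum_\eta(f\star H_\eta)\,H_\eta[U]/\sfa_\eta=\Omega[\bx^*U/(q-1)]\,f[\bx+U].
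\end{equation}

Let $\Gamma=\Gamma_{\beta_1,\beta_2}$, with $(\beta_1,\beta_2)$ as in Figure
\ref{fig:types}. The next lemma is the source of the $K$ formula.

\begin{lemma}\label{lem:gauss}
For any symmetric function $f$ and any series $\Psi$,
\[
f\star(\Gamma\Psi)=\Gamma[\bx^*]\,
\big\langle(\phi^\perp f)[V+Z],\ \Psi[\bx^*+(q-1)Z]\big\rangle .
\]
\end{lemma}
\begin{proof}
We have $\sfe_2[(q-1)Z]=(q-1)(q\sfe_2[Z]-\sfh_2[Z])$ and
$\sfp_2[(q-1)Z]=(q^2-1)\sfp_2[Z]$. Hence
\[
\Gamma[\bx^*+(q-1)Z]=\Gamma[\bx^*]\,
\Omega\big[(\bx^*+\beta_1)Z+q\sfe_2[Z]-\sfh_2[Z]+\beta_2\sfp_2[Z]\big].
\]
Using $\sfp_2=\sfh_2-\sfe_2$, one sees in each of the seven rows of Figure
\ref{fig:types} that the last factor is $\Omega[(V-\bx)Z]\,\phi[Z]$. Now apply
\eqref{eq:adj}.
\end{proof}

\section{The fermionic formula}\label{sec:ferm}

\subsection{One node}\label{ss:node}
Each node will be given a \textbf{kind} $(e,\delta)\in\{(2,0),(1,0),(1,1)\}$. Fix a
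kind. Put $\delta_j=\delta$ for odd $j$ and $\delta_j=0$ for even $j$. For
$p\in\mathbb{Z}$ and $k\ge0$ let
$\qbin{p+k}{k}=\prod_{i=1}^k(1-q^{p+i})/(1-q^i)$. Define
\begin{gather*}
c(\eta)=\tfrac12\big(e(\eta|\eta)+\delta\odd(\eta)\big),\qquad
p_j=Q_j(\mu)-eQ_j(\eta),\\
F_\mu(\eta;q)=q^{c(\eta)}\prod_{j\ge1}\qbin{p_j-\delta_j+m_j(\eta)}{m_j(\eta)},\qquad
J_\mu(y;q)=\sum_\eta\frac{q^{(\mu|\eta)-c(\eta)}}{b_\eta(q^{-1})}\,y^{|\eta|}.
\end{gather*}
Call a polynomial $f$ \textbf{palindromic} of degree $d$ if $y^df(1/y)=f(y)$, and
\textbf{antipalindromic} of degree $d$ if $y^df(1/y)=-f(y)$.

\begin{lemma}\label{lem:pal}
The quotient $J_\mu/J_\nn$ is a palindromic polynomial of degree $2|\mu|/e$. The
product $J_\nn(y;q)J_\nn(y;q^{-1})$ is $1-y^2$ for the kind $(1,0)$ and $1-y$
otherwise.
\end{lemma}
\begin{proof}
If $e=2$, then $J_\mu=\Omega[y/(q-1)]H_\mu[1+y]$ by \eqref{eq:transfer}.

If $e=1$, use section \ref{ss:star} for $A_2^{(2)}$ when $\delta=0$ and for
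$A_2^{(2)\dagger}$ when $\delta=1$, with $\bx=x_1=1/y$. Comparing \eqref{eq:gen} with
\eqref{eq:transfer} gives $H_\mu\star H_\eta=q^{(\mu|\eta)}y^{|\eta|-|\mu|}$. So by
\eqref{eq:little} and Lemma \ref{lem:gauss},
\[
y^{-|\mu|}J_\mu=H_\mu\star\Gamma=\Gamma[y]\,(\phi^\perp H_\mu)[V].
\]
Thus $J_\nn=\Gamma[y]$, and the last factor is a Laurent polynomial invariant
under $y\mapsto1/y$.

The second assertion follows from these formulas for $J_\nn$, since
$\sfe_2[y]=0$.
\end{proof}

The $q$-binomial theorem gives
\[
\qbin{p+k}{k}=\sum_{i+j=k}\frac{q^{pj}}{(q;q)_i\,(q^{-1};q^{-1})_j}.
\]
Apply this to every factor of $F_\mu(\eta;q)$. For $\eta=\zeta\cup\xi$ we have
$c(\eta)=c(\zeta)+c(\xi)+e(\zeta|\xi)$ and
$\sum_j(p_j-\delta_j)m_j(\xi)=(\mu|\xi)-e(\zeta|\xi)-2c(\xi)$. Therefore
\begin{equation}\label{eq:split}
F_\mu(\eta;q)=\sum_{\zeta\cup\xi=\eta}
\frac{q^{c(\zeta)}}{b_\zeta(q)}\cdot\frac{q^{(\mu|\xi)-c(\xi)}}{b_\xi(q^{-1})}.
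\end{equation}
Consequently, if $\mu=\rho\cup\tilde\rho$, then
\begin{equation}\label{eq:mixed}
\sum_\eta q^{-(\rho|\eta)}F_\mu(\eta;q)\,y^{|\eta|}
=J_\rho(y;q^{-1})\,J_{\tilde\rho}(y;q).
\end{equation}
By Lemma \ref{lem:pal} this is an antipalindromic polynomial. Its degree is
$2(|\mu|+1)/e$ if $\delta=0$, and $2|\mu|+1$ if $\delta=1$.

\begin{lemma}\label{lem:vanish}
Let $\mu=\rho\cup\tilde\rho$ have all parts at most $i$. Suppose that
$d=ek-|\mu|$ is positive and that $m_i(\tilde\rho)\ge d$. Then
\[
\sum_{|\eta|=k,\ \eta_1\le i}q^{-(\rho|\eta)}F_\mu(\eta;q)=0 .
\]
\end{lemma}
\begin{proof}
Form $\mu^+$ from $\mu$ by raising $d-1+\delta$ of the parts $i$ of $\tilde\rho$ to
$i+1$. If $\eta_1\le i$, then $F_{\mu^+}(\eta;q)=F_\mu(\eta;q)$. If $l=\eta_1>i$,
then the number $p_l$ for $\mu^+$ equals $|\mu^+|-e|\eta|$.

Suppose $\delta=0$. Then $|\mu^+|=ek-1$. For $|\eta|=k$ and $l>i$ we get $p_l=-1$,
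so $F_{\mu^+}(\eta;q)=0$. Our sum is therefore the coefficient of $y^k$ in
\eqref{eq:mixed} for $\mu^+$. This is the middle coefficient of an
antipalindromic polynomial of degree $2k$, and it vanishes.

Suppose $\delta=1$. Then $|\mu^+|=k$, so the coefficients of $y^k$ and $y^{k+1}$ in
\eqref{eq:mixed} for $\mu^+$ add up to zero. Consider $\eta$ with $l=\eta_1>i$.
If $|\eta|=k$, the $l$-th binomial is $1$ for even $l$ and $0$ for odd $l$. If
$|\eta|=k+1$, it is $-q^{-1}$ when $l$ is odd and $m_l(\eta)=1$, and $0$ otherwise.

Let $f$ be the even one of $i+1$ and $i+2$. Adding a cell to the first row matches
the $\eta$ of size $k$ having even $l\ge f$ with the $\eta$ of size $k+1$ having
odd $l>f$ and $m_l(\eta)=1$. It raises $c(\eta)$ by $1$, introduces the binomial
$-q^{-1}$, and changes no other factor. So these terms cancel in pairs. We are
left with $S_k+S_{k+1}=0$, where
\[
S_j=\sum_{|\eta|=j,\ \eta_1<f}q^{-(\rho|\eta)}F_{\mu^+}(\eta;q).
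\]
Since $d\ge1$, the same argument applies with $\rho\cup(i+1)$ in place of $\rho$.
It gives $q^{-k}S_k+q^{-k-1}S_{k+1}=0$. Hence $S_k=0$. The terms of $S_k$ with
$\eta_1>i$ have odd $\eta_1$ and vanish, so $S_k$ is the sum in the statement.
\end{proof}

\subsection{The $M$ formula}
In the rest of this section we also allow type $A_{n-1}^{(1)}$, with $\gb=\gl_n$,
$m=n$ and no spin nodes.

Put $\alpha_a=\epsilon_a-\epsilon_{a+1}$ for $a<n$. The nodes $a<m$ have kind $(2,0)$
and $d_a=1$. Each spin node is joined to the node $m-1$, and its data are in
Figure \ref{fig:ends}. For $A_{2n}^{(2)}$ the $\alpha_a$ are the simple roots of
$B_n$, as in \cite{HKOTT}; this does not change the Weyl group $W$. We write
$e_a$, $c_a$ for the $e$, $c$ of the node $a$, and we understand $F$ and $J$ at
that node to be of its kind.

\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|}\hline
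\gf&\alpha_n&d_a&\text{kind}&\iota(s)&\kappa(s)\\ \hline\hline
B_n^{(1)}&\epsilon_n&1&(2,0)&(2s)&(\lceil s/2\rceil,\lfloor s/2\rfloor)\\
C_n^{(1)}&2\epsilon_n&1&(2,0)&(\lceil s/2\rceil,\lfloor s/2\rfloor)&(2s)\\
D_n^{(1)}&\epsilon_{n-1}+\epsilon_n&1&(2,0)&(s)&(s)\\
A_{2n-1}^{(2)}&2\epsilon_n&2&(2,0)&(s)&(s,s)\\
D_{n+1}^{(2)}&\epsilon_n&1/2&(2,0)&(s,s)&(s)\\
A_{2n}^{(2)}&\epsilon_n&1&(1,0)&(s)&(s)\\
A_{2n}^{(2)\dagger}&\epsilon_n&1&(1,1)&(s)&(s)\\ \hline
\end{array}
\]
\caption{\label{fig:ends}Data for the spin nodes $a\ge m$}
\end{figure}

The maps $\iota$ and $\kappa$ act on partitions part by part. For each spin node $a$
they satisfy
\begin{equation}\label{eq:ik}
d_a(\iota\mu|\eta)=(\mu|\kappa\eta).
\end{equation}
For adjacent nodes $a\sim b$, let $\theta_{ab}$ be $\iota$ if $a\ge m$, $\kappa$ if
$b\ge m$, and the identity otherwise. Then
$d_a(\eta|\theta_{ab}\zeta)=d_b(\theta_{ba}\eta|\zeta)$.

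Let $B=\bigotimes_a\bigotimes_jB^{a,\mu^{(a)}_j}$. Its leading weight is
$\La=\sum_a|\mu^{(a)}|\,\omega_a$, where $\omega_n$ is replaced by $2\omega_n$ in type
$A_{2n}^{(2)\dagger}$. A \textbf{configuration} is a tuple of partitions
$\nu=(\nu^{(a)})$, one for each node of $\gb$. Define
\begin{gather*}
\wt\nu=\La-\sum_a|\nu^{(a)}|\alpha_a,\qquad
E(\nu)=\sum_{a\sim b,\ a<b}d_a(\nu^{(a)}|\theta_{ab}\nu^{(b)}),\\
\muh^{(a)}=\mu^{(a)}\cup\bigcup_{b\sim a}\theta_{ab}\nu^{(b)},\qquad
p^{(a)}_j=Q_j(\muh^{(a)})-e_aQ_j(\nu^{(a)}),\\
F_B(\nu)=q^{-E(\nu)}\prod_aF_{\muh^{(a)}}(\nu^{(a)};q^{d_a}).
\end{gather*}
Figure \ref{fig:ends} shows that
\begin{equation}\label{eq:size}
\frac{2|\muh^{(a)}|}{e_a}
=\Big\langle\La-\sum_{b\ne a}|\nu^{(b)}|\alpha_b,\ \alpha_a^\vee\Big\rangle .
\end{equation}
Call $\nu$ \textbf{admissible} if all $p_j^{(a)}\ge0$. For dominant $\la$, the
fermionic formula $\Mb_{B,\la}(q)$ is the sum of $F_B(\nu)$ over the admissible
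configurations of weight $\la$. This is the formula of \cite{HKOTT} as stated in
\cite[Section 3]{OSS03}, with $q$ replaced by $q^{1/2}$ when $\se=(1)$. In type
$A_{2n}^{(2)\dagger}$ the terms involving $\delta$ account for the half-integer
riggings of \cite{OSS03}.

\begin{theorem}\label{th:XM}\cite{KSS02,OSS18}
For every $B$ and every dominant $\la$, $\Xb_{B,\la}(q)=\Mb_{B,\la}(q)$.
\end{theorem}

\subsection{$M=N$}
Let $\Nb_{B,\la}(q)$ be the sum of $F_B(\nu)$ over all configurations of weight
$\la$. The next identity was conjectured in \cite{HKOTT,HKOTY}. It was proved with
quantum $Q$-systems by Di Francesco and Kedem \cite{DK14} in simply-laced types,
and by Lin \cite{Lin21,Lin25} in the other types except $A_{2n}^{(2)}$. We need
that type too, so we give a uniform proof. As in those papers, the long parts of
a configuration are held fixed while the short ones are summed.

\begin{prop}\label{pp:MN}
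For dominant $\la$, $\Mb_{B,\la}(q)=\Nb_{B,\la}(q)$.
\end{prop}
\begin{proof}
Put $\upsilon_n=2$ in type $C_n^{(1)}$, $\upsilon_n=\frac12$ in type $B_n^{(1)}$, and
$\upsilon_a=1$ in all other cases. Order the pairs $(a,i)$ by the value of
$\upsilon_ai$, breaking ties by $a$.

Let $\nu$ be an inadmissible configuration of weight $\la$. By \eqref{eq:size},
$p_j^{(a)}=\frac{e_a}2\langle\la,\alpha_a^\vee\rangle\ge0$ for large $j$. So there is
a last pair $(a,i)$ with $p_i^{(a)}<0$. Write $\nu^{(a)}=\eta\cup\zeta$, where $\eta$
consists of the parts that are at most $i$, and put $k=|\eta|$. The \textbf{class}
of $\nu$ consists of the configurations obtained by replacing $\eta$ with any
partition of $k$ into parts at most $i$.

The number $p_j^{(b)}$ depends on $\eta$ only through
$\sum_l\min(\upsilon_bj,\upsilon_a\eta_l)$, which equals $\upsilon_ak$ when
$\upsilon_bj\ge\upsilon_ai$. Thus all members of the class have the same last pair
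$(a,i)$, and the classes partition the inadmissible configurations of weight
$\la$. We show that $F_B$ sums to zero over each class. Below, ``constant'' means
independent of $\eta$, and $q_a=q^{d_a}$.

Let $d=-p_i^{(a)}$ and $r=p^{(a)}_{i+1}-p^{(a)}_i$. Then $r\ge d>0$, because
$p_{i+1}^{(a)}\ge0$. Also $r$ is the number of parts of $\muh^{(a)}$ exceeding $i$,
minus $e_a\ell(\zeta)$. Let $\mu$ consist of the parts of $\muh^{(a)}$ that are at
most $i$, together with $r$ further parts equal to $i$. Then
$p_j^{(a)}=Q_j(\mu)-e_aQ_j(\eta)$ for $j\le i$, and in particular $e_ak-|\mu|=d$.
Since $(\eta|\zeta)=k\ell(\zeta)$ is constant,
$F_{\muh^{(a)}}(\nu^{(a)};q_a)$ is a constant times $F_\mu(\eta;q_a)$.

The other factors of $F_B(\nu)$ involve $\eta$ only through the neighbors
$b\sim a$. For such a $b$ and for $j\ge1$, put
$T=q_a^{(\theta_{ab}(j)|\eta)}$ and $l=m_j(\nu^{(b)})$. The parts $j$ of $\nu^{(b)}$
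contribute $T^{-l}$ to $q^{-E(\nu)}$. The binomial indexed by $(b,j)$ is a
polynomial of degree at most $l$ in $q^{d_bp_j^{(b)}}$, which is a constant times
$T$. Their product is a linear combination of $1,T^{-1},\dotsc,T^{-l}$.

Hence $F_B(\nu)$ is a linear combination, with constant coefficients, of terms
$q_a^{-(\rho|\eta)}F_\mu(\eta;q_a)$ in which $\rho$ is a sub-multiset of
$\muh^{(a)}$. The parts of $\rho$ exceeding $i$ contribute constants and may be
dropped. Then $\mu=\rho\cup\tilde\rho$ with $m_i(\tilde\rho)\ge r\ge d$, and Lemma
\ref{lem:vanish} applies.
\end{proof}

\subsection{The graded character as a quotient}
Let $\mathcal A$ be the ring of power series over $\FF$ in the $x^{-\alpha_a}$. Define
\begin{equation}\label{eq:I}
I_B(q)=\sum_\nu x^{\wt\nu}q^{E(\nu)}\prod_a
\frac{q^{d_a((\mu^{(a)}|\nu^{(a)})-c_a(\nu^{(a)}))}}{b_{\nu^{(a)}}(q^{-d_a})}
\ \in\ x^\La\mathcal A,
\end{equation}
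and write $I_\nn$ for the case of the empty tensor product. For a positive root
$\alpha$ in the $W$-orbit of $\alpha_a$, put $J^\alpha=J_\nn(x^{-\alpha};q^{d_a})$.
Conjugate simple roots have the same kind and the same $d_a$, so this is well
defined. In simply-laced types the first formula below is a case of Hua's formula
\cite{Hua00}, and for column factors in those types \eqref{eq:fact} is due to
Mozgovoy \cite{Moz06}.

\begin{prop}\label{pp:quot}
We have $I_\nn=\prod_{\alpha>0}J^\alpha$ and $\ch B=I_B/I_\nn$.
\end{prop}
\begin{proof}
Call a series $s_a$-invariant if its coefficients are invariant under the simple
reflection $s_a$. The $s_a$-invariant elements of $\mathcal A$ lie in the ring
$\FF[x^{\pm\alpha_a}][[x^{-\alpha_b}:b\ne a]]$, on which $s_a$ acts by an
automorphism. Those with constant term $1$ form a group under multiplication.

In \eqref{eq:I}, fix $\nu^{(b)}$ for all $b\ne a$. The sum over $\nu^{(a)}$ is a scalar
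times $x^\gamma J_{\muh^{(a)}}(x^{-\alpha_a};q^{d_a})$, where
$\gamma=\La-\sum_{b\ne a}|\nu^{(b)}|\alpha_b$. By Lemma \ref{lem:pal} and
\eqref{eq:size}, it follows that $I_B/J^{\alpha_a}$ is $s_a$-invariant.

The product $\prod_{\alpha>0,\,\alpha\ne\alpha_a}J^\alpha$ is also $s_a$-invariant.
Hence $I_\nn/\prod_{\alpha>0}J^\alpha$ is $W$-invariant. It lies in $\mathcal A$ and has
constant term $1$, so it equals $1$. Likewise $I_B/I_\nn$ is $W$-invariant and lies
in $x^\La\mathcal A$. It is therefore a finite sum $\sum_\la C_\la\chi_\la$.

To find the $C_\la$, apply \eqref{eq:split} at every node of $F_B(\nu)$, writing
$\nu=\zeta\cup\xi$. Since $E$ is a quadratic form with respect to $\cup$,
\[
\sum_ad_a(\muh^{(a)}|\xi^{(a)})-E(\nu)
=\sum_ad_a(\mu^{(a)}|\xi^{(a)})+E(\xi)-E(\zeta).
\]
The sums over $\zeta$ and $\xi$ separate, and we obtain
\begin{equation}\label{eq:fact}
\sum_\nu F_B(\nu)\,x^{\wt\nu}=I_\nn(q^{-1})\,I_B(q).
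\end{equation}
By the product formula and Lemma \ref{lem:pal}, $I_\nn(q^{-1})I_\nn(q)$ is the
product of $1-x^{-\alpha}$ over the positive roots of $\gb$. The Weyl character
formula now shows that, for dominant $\la$, the coefficient of $x^\la$ in
\eqref{eq:fact} is $C_\la$. So $C_\la=\Nb_{B,\la}$, which equals $\Xb_{B,\la}$ by
Proposition \ref{pp:MN} and Theorem \ref{th:XM}.
\end{proof}

\section{Cutting the Dynkin diagram}\label{sec:cut}

\subsection{Type $A$}
Let $I^{(k)}_R$ be the series \eqref{eq:I} for $\gl_k$ and the crystal
$\bigotimes_iB^{r_i,s_i}$, where all $r_i<k$. The one-dimensional sum of weight $\tau$
is independent of $k\ge\ell(\tau)$, because increasing $k$ adds a node whose
partition is forced to be empty. So Proposition \ref{pp:quot} gives
\begin{equation}\label{eq:typeA}
I^{(k)}_R=I^{(k)}_\nn\cdot\XX_R[x_1+\dots+x_k],\qquad
I^{(k)}_\nn=\prod_{i<j\le k}\Omega\Big[\frac{x_j/x_i}{q-1}\Big].
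\end{equation}
Write $I^{(k)}_\eta$ when $R$ is the list of rows of $\eta$, and set
$I^{(1)}_\eta=x_1^{|\eta|}$. Summing last over the first node gives
\[
I^{(k)}_\eta(x_1,\dotsc,x_k)=\sum_\zeta x_1^{|\eta|-|\zeta|}\,
\frac{q^{(\eta|\zeta)}}{\sfa_\zeta}\,I^{(k-1)}_\zeta(x_2,\dotsc,x_k).
\]
By \eqref{eq:transfer} and induction on $k$,
\begin{equation}\label{eq:rows}
I^{(k)}_\eta=I^{(k)}_\nn\cdot H_\eta[x_1+\dots+x_k].
\end{equation}
In particular the Schur coefficients of $H_\eta$ are type $A$ one-dimensional sums,
as is well known.

Now let all $r_i\le m$. Let $\mu^{(a)}$ be the partition formed by the $s_i$ with
$r_i=a$, and let $\La_R=\sum_iR_i$. For a partition $\eta$ define
\[
C_R(\eta)=x^{\La_R}x_m^{-|\eta|}q^{(\mu^{(m)}|\eta)}
\sum_{\nu^{(1)},\dotsc,\nu^{(m-1)}}\ \prod_{a=1}^{m-1}
\Big(\frac{x_{a+1}}{x_a}\Big)^{|\nu^{(a)}|}
\frac{q^{(\mu^{(a)}\cup\nu^{(a+1)}|\nu^{(a)})}}{\sfa_{\nu^{(a)}}},
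\]
where $\nu^{(m)}=\eta$.

\begin{prop}\label{pp:cut}
$C_R(\eta)=I^{(m)}_\nn\cdot(\XX_R\star H_\eta)$.
\end{prop}
\begin{proof}
Let $k\ge1$ and $U=x_{m+1}+\dots+x_{m+k}$. Group the terms of $I_R^{(m+k)}$ according
to $\eta=\nu^{(m)}$. This gives
\[
I^{(m+k)}_R=\sum_\eta C_R(\eta)\,I^{(k)}_\eta(x_{m+1},\dotsc,x_{m+k})/\sfa_\eta .
\]
Substitute \eqref{eq:typeA} and \eqref{eq:rows}, and cancel
$I_\nn^{(k)}(x_{m+1},\dotsc,x_{m+k})$. The result is
\[
I^{(m)}_\nn\,\Omega[\bx^*U/(q-1)]\,\XX_R[\bx+U]=\sum_\eta C_R(\eta)\,H_\eta[U]/\sfa_\eta .
\]
The $H_\eta[U]$ of a given degree are linearly independent once $k$ is at least
that degree. The claim follows by comparison with \eqref{eq:gen}.
\end{proof}

\subsection{The spin nodes}
Return to $\gf$ as in Figure \ref{fig:types}. For a tuple of partitions
$\xi=(\xi^{(a)})_{a\ge m}$ let $\kappa(\xi)=\bigcup_a\kappa\xi^{(a)}$. Put
$z(\xi)=x_n^{|\xi^{(n-1)}|-|\xi^{(n)}|}$ in type $D_n^{(1)}$, and $z(\xi)=1$ otherwise.
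Define
\begin{equation}\label{eq:G}
G_\sigma=\sum_\xi z(\xi)\,H_{\kappa(\xi)}\prod_{a\ge m}
\frac{q^{d_a((\sigma^{(a)}|\xi^{(a)})-c_a(\xi^{(a)}))}}{b_{\xi^{(a)}}(q^{-d_a})},
\qquad\Psi_\sigma=G_\sigma/\Gamma .
\end{equation}
These series do not depend on the rank. In type $D_n^{(1)}$, the variable $x_n$
enters them as a parameter.

\begin{proof}[Proof of Theorem \ref{th:spin}]
Let $B=B^R\otimes B_\sigma$. The widths of its factors form the partition
$\mu^{(a)}$ at a node $a<m$, and the partition $\iota\mu^{(m)}\cup\sigma^{(a)}$ at a
spin node $a$. Its leading weight is $\La_R+\La_\sigma$.

In \eqref{eq:I}, fix the partitions $\xi$ at the spin nodes and put
$\eta=\kappa(\xi)$. The edges at the spin nodes contribute $(\nu^{(m-1)}|\eta)$ to
$E(\nu)$. By \eqref{eq:ik} and Figure \ref{fig:ends},
\[
\sum_{a\ge m}d_a(\iota\mu^{(m)}|\xi^{(a)})=(\mu^{(m)}|\eta),\qquad
\prod_{a\ge m}x^{-|\xi^{(a)}|\alpha_a}=x_m^{-|\eta|}z(\xi).
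\]
So the sum over the remaining nodes is $x^{\La_\sigma}C_R(\eta)$ times the
coefficient attached to $\xi$ in \eqref{eq:G}. Proposition \ref{pp:cut} gives
\begin{equation}\label{eq:IB}
I_B=I_\nn^{(m)}\,x^{\La_\sigma}\,(\XX_R\star G_\sigma).
\end{equation}
In particular $I_\nn=I_\nn^{(m)}G_\nn[\bx^*]$.

We claim that $G_\nn=\Gamma$. In types $A_{2n}^{(2)}$ and $A_{2n}^{(2)\dagger}$ this is
\eqref{eq:little}. In the other types, Proposition \ref{pp:quot} shows that
$G_\nn[\bx^*]$ is the product of $J^\alpha=\Omega[x^{-\alpha}/(q^{d_a}-1)]$ over the
positive roots $\alpha\in W\alpha_a$ that are not roots of $\gl_m$. The roots
$\epsilon_i+\epsilon_j$ with $i<j\le m$ contribute $\Omega[\sfe_2[\bx^*]/(q-1)]$. The
remaining roots are $\epsilon_i$, $2\epsilon_i$, or $\epsilon_i\pm\epsilon_n$,
according to the type. They contribute the terms of $\Gamma[\bx^*]$ involving the
$\beta_1$ and $\beta_2$ of Figure \ref{fig:types}. Thus $G_\nn[\bx^*]=\Gamma[\bx^*]$ for
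all large $m$, which proves the claim. Hence $\Psi_\nn=1$.

By Proposition \ref{pp:quot} and \eqref{eq:IB},
\[
\ch B=x^{\La_\sigma}\,\frac{\XX_R\star(\Gamma\Psi_\sigma)}{\Gamma[\bx^*]}.
\]
By Lemma \ref{lem:gauss} and \eqref{eq:Kperp}, this is \eqref{eq:spin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Expand $\ch B^R=\KK_R[V]$ by \eqref{eq:mod}, and use Theorem \ref{th:XM}.
\end{proof}

\begin{example}
Let $\gf$ be $B_n^{(1)}$ or $D_{n+1}^{(2)}$, and let $B_\sigma=B^{n,1}$. Its character is
$\prod_i(x_i^{1/2}+x_i^{-1/2})$ in every rank, so the case $R=\nn$ of \eqref{eq:spin}
gives $\Psi_\sigma=\sum_k\sfe_k$. For general $R$, it follows that
$\ch(B^R\otimes B^{n,1})$ is the spin character times the image of $\KK_R$ under
$\sfp_k\mapsto\sfp_k[V]+(-1)^k(1-q^k)$.
\end{example}

\section{The stable range}\label{sec:range}

\begin{proof}[Proof of Theorem \ref{th:range}]
The polynomials $\Xb^A_{R,\tau}$ have nonnegative coefficients, and $\XX_R$ becomes
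$\prod_is_{R_i}$ at $q=1$. If $\Kb^\se_{R,\pi}\ne0$, then $\pi$ is contained in some
$\tau$ with $\Xb^A_{R,\tau}\ne0$. In particular $\ell(\pi)\le h(R)$ and $|\pi|\le|R|$.

Let $\pi\to\la$ with $\pi\ne\la$. Then $u(\pi)$ arises from $u(\la)$ by negating some
positive entries and sorting. So $u_1(\pi)<0$, that is, $\ell(\pi)>n^+$. This proves
that $h(R)\le n^+$ is sufficient in (1).

Moreover $u_j(\pi)\le u_j(\la)$ for all $j$, and $u_1(\pi)\le-u_1(\la)$. If
$\ell(\la)\le m$, then $u(\la^+)$ arises from $u(\la)$ by negating the first entry,
which is positive. Therefore $\la^+\to\la$, and every $\pi\to\la$ other than $\la$
contains $\la^+$. This proves the first assertion of (2).

For $\se=(1)$, the degree of a nonzero $\Kb^\se_{R,\pi}$ is
\[
\tfrac12(|R|-|\pi|)+\max\{\deg\Xb^A_{R,\tau}:\tau\supset\pi,\ \Xb^A_{R,\tau}\neq0\}.
\]
Suppose some $\tau$ with $\Xb^A_{R,\tau}\ne0$ contains $\la^+$. Then the term
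$\pi=\la^+$ of \eqref{eq:main} is nonzero, and its degree exceeds that of every other
term with $\pi\ne\la$. So it cannot cancel, and (2) is proved.

Finally suppose $h(R)>n^+$. The least integer exceeding $n^+$ is $l=2n^+-m$. Choose
$j$ minimal with $r_1+\dots+r_j\ge l$. By the Pieri rule, the shape with columns of
lengths $l$ and $r_1+\dots+r_j-l<r_j$ occurs in $\sfe_{r_1}\dotsm\sfe_{r_j}$. Adjoin to
it all columns of the rectangles $R_i$, except for one column from each of
$R_1,\dotsc,R_j$, and call the result $\tau$. The tuples of partitions with nonzero
Littlewood-Richardson multiplicity are closed under addition. Hence $s_\tau$
occurs in $\prod_is_{R_i}$.

All columns of $\tau$ but the first have length at most $m$, so $\tau=\la^+$ for some
$\la$ with $\ell(\la)=m$. Since $|\tau|=|R|$, equation \eqref{eq:main} reduces to
\[
\Xb_{B^R,\la}=\Kb^\se_{R,\la}\pm\Xb^A_{R,\tau}\ne\Kb^\se_{R,\la}. \qedhere
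\]
\end{proof}

\begin{remark}\label{rem:signs}
Signs are unavoidable in a finite rank formula of this shape. Consider an identity
$\Xb_{B^R,\la}=\sum_\tau C_{\tau\la}(q)\Xb^A_{R,\tau}$ with coefficients independent of
$R$. The $\XX_R$ include the basis $H_\eta$, so $C_{\tau\la}$ must be the coefficient
of $\chi_\la$ in $(\phi^\perp s_\tau)[V]$. In type $C_n^{(1)}$ this coefficient is $-1$
for $\tau=(1^{n+2})$ and $\la=(1^n)$.
\end{remark}

\section{Parabolic Lusztig $q$-analogues}\label{sec:Lus}

Order $R$ so that $m\ge r_1\ge r_2\ge\dotsb$, and put $k=\sum_is_i$. Divide
$\{1,\dotsc,k\}$ into consecutive blocks of sizes $s_1,s_2,\dotsc$. Write $i\prec j$ if
$i$ lies in an earlier block than $j$. Let $\mathcal F_q(v)$ be the coefficient of
$z^v$ in
\begin{equation}\label{eq:part}
\prod_{i\prec j}\frac1{1-qz_j/z_i}\ \sum_{\mu\in\Par^\se}q^{|\mu|/2}s_{\mu'}(z_1,\dotsc,z_k).
\end{equation}
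In this section the sequences $u(\pi)$ are truncated to their first $k$ entries.
For a signed permutation $v$ of $u(\la)$, define $\ve(v)$ by the rule used for
$\ve(\pi)$.

\begin{cor}\label{cor:Lus}
For every $\gf$ in Figure \ref{fig:types} and every $\la\subset(k^n)$,
\begin{equation}\label{eq:Lus}
\Xb_{B^R,\la}(q)=\sum_v\ve(v)\,\mathcal F_q\big(v-u(\La_R)\big),
\end{equation}
where $v$ runs over the distinct signed permutations of $u(\la)$.
\end{cor}
\begin{proof}
It is known \cite{KSS02,Sh01} that $\Xb^A_{R,\tau}(q)$ is the parabolic Kostka
polynomial indexed by $\tau'$ and the transposed rectangles. That is, $\XX_R$ is the
coefficient of $z^{\La_R'}$ in
\[
\prod_{i<j}(1-z_j/z_i)\prod_{i\prec j}\frac1{1-qz_j/z_i}\ \sum_\tau s_{\tau'}(z)\,s_\tau .
\]
The operator $\Theta^\perp$ multiplies the last sum by the sum over $\mu$ in
\eqref{eq:part}. By \eqref{eq:Kperp} and the bialternant formula for $s_{\pi'}(z)$,
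\[
\Kb^\se_{R,\pi}(q)=\sum_{w\in S_k}\sgn(w)\,\mathcal F_q\big(wu(\pi)-u(\La_R)\big)
\]
for $\pi_1\le k$, and $\Kb^\se_{R,\pi}=0$ for $\pi_1>k$. The increasing signed
permutations of $u(\la)$ are exactly the $u(\pi)$ with $\pi\to\la$ and $\pi_1\le k$.
Now apply Theorem \ref{th:main}.
\end{proof}

Take $\gf=A_{2n-1}^{(2)}$. Then \eqref{eq:part} is $\prod_\alpha(1-qz^\alpha)^{-1}$,
taken over the positive roots of $\mathfrak{sp}_{2k}$ that lie outside the Levi
subalgebra $\gl_{s_1}\times\gl_{s_2}\times\dotsb$. The sign $\ve$ is the sign character
of the Weyl group, and $u_j(\la)=(n-\la'_j)+j$. So \eqref{eq:Lus} is the parabolic
Lusztig $q$-analogue of type $C_k$ for the weights $(n-\la'_j)_j$ and
$(n-(\La_R')_j)_j$. Every pair consisting of a dominant weight and a dominant
character of this Levi subalgebra arises for a suitable $n$. When all $s_i=1$ this
identity is due to \cite{GILL26}; its large rank counterpart is in \cite{LOS12}.

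\section{The missing cases}\label{sec:end}

Our proof is algebraic, whereas the large rank proofs in
\cite{LOS12,OS11,Sh05} are bijective. By Remark \ref{rem:signs}, a crystal-theoretic
proof of Theorem \ref{th:main} along those lines would need a sign-reversing
involution, and we have not constructed one.

Theorem \ref{th:range} decides the equality $\Xb_{B^R,\la}=\Kb^\se_{R,\la}$ for an
individual weight with $\ell(\la)\le m$ only when $\se=(1)$. For the two dominoes we
have a sufficient condition and the formula \eqref{eq:main} for the difference, but
no simple necessary condition. Finally, we have not treated the exceptional types,
or the relabelings of $B_n^{(1)}$ and $A_{2n-1}^{(2)}$ considered in \cite{GILL26}.

\end{document}
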